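\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linktocpage=true]{hyperref}
\title[Squareful values of ternary cubic forms]{Campana points and squareful values of ternary cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{note}[mydef]{Note}
\newtheorem{remark}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{corollary}[mydef]{Corollary}
\newtheorem*{vojta}{Vojta's inequality}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
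\newcommand{\fD}{\mathfrak{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\rad}{rad}
\begin{document}

\begin{abstract}
Using Vojta's inequality, whose proof was recently announced, we show that the Campana points on the projective plane with an arbitrary smooth cubic of multiplicity two have the growth exponent $\frac32$ predicted by Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado. The lower bound survives the removal of any thin set. It comes from Hecke's theorem that the different of a number field is a square in the class group, which produces a point of the right height on a positive proportion of all lines. The same construction gives, unconditionally, the conjectured lower bound for a family of orbifolds of every dimension greater than one.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Campana points give a geometric language for powerful values of forms, and the conjecture of Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite[Conj.~1.1]{PSTV} predicts how many there are on a Fano orbifold. Most known cases rest on one of two structures. The first is a large group action, as for vector group compactifications \cite{PSTV}, for Streeter's norm form orbifolds \cite{Str}, and for toric and wonderful varieties \cite{SS}, \cite{CLTT}. The second is a number of variables large enough for the circle method, as in \cite{BY}.

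The simplest orbifold with neither is $\PP^1$ with three points of multiplicity two, whose Campana points are the coprime squareful solutions of $a+b=c$. After work of Browning and Van Valckenborgh \cite{BVV} and Heath-Brown \cite{HB}, this case was settled by Bernert and Diao \cite{BD} and van Rijn \cite{vR}, using the proof of Vojta's conjecture announced in \cite{OAI}. There the lower bound is the easy half, since the orbifold is uniformised by a conic. Vojta's inequality is needed to show that there are not too many points.

In this paper, we treat the analogous problem in dimension two: the orbifold $(\PP^2,\frac12E)$, where $E$ is the zero locus of a non-singular ternary cubic form $C$. The conjecture predicts that $C$ takes squareful values at about $B^{3/2}$ points of height at most $B$. Now the lower bound is the difficulty. The orbifold is simply connected, has Picard rank one and has finitely many automorphisms, so no cover or group action supplies points. The equation $z^2=C(x)$ is also well below the square-root barrier of the circle method: it should have $B^{3/2}$ solutions in a box containing $B^{9/2}$ lattice points. We are not aware of an earlier lower bound of the predicted exponent, valid on every Zariski open subset, for any smooth cubic.

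We obtain the points from class field theory. A general rational line meets $E$ in a closed point whose residue field is a cubic field. A square root of the class of its different, which exists by a theorem of Hecke, is a unimodular lattice of rank three, and the isotropic vectors of this lattice give square values of $C$ on the line. For a line of height $T$ they appear at height about $T^2$. As there are about $T^3$ such lines, this accounts for the exponent $\frac32$. Vojta's inequality gives the upper bound, and through it ensures that different lines give different points.

\subsection{Results}
Fix a non-singular cubic form $C\in\Z[x_0,x_1,x_2]$ with zero locus $E$. For a finite set of primes $S$ and a set $Z\subset\PP^2(\Q)$, let $N(C,S,Z,B)$ be the number of points $x\in\PP^2(\Q)\setminus Z$ of height at most $B$ such that $C(x)\ne0$ and $v_p(C(x))\neq1$ for all $p\notin S$. These are the Campana $\Z_S$-points of $(\PP^2,\frac12E)$ outside $Z\cup E$. The explicit finite set $S(C)$ below is given in Definition \ref{def:S}, and Vojta's inequality is stated in Section \ref{sec:vojta}.

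\begin{theorem}\label{thm:main}
Assume Vojta's inequality. Let $S\supset S(C)$ be finite, and let $Z\subset\PP^2(\Q)$ be any thin set containing the rational points of the inflectional tangents of $E$. Then, for every $\eps>0$, we have
\[
B^{\frac32-\eps}\ll N(C,S,Z,B)\ll B^{\frac32+\eps}
\]
as $B\to\infty$. The lower bound already holds for the points at which $v_p(C(x))$ is even for all $p\notin S$.
\end{theorem}

\begin{note}
A proof of Vojta's conjecture was announced in \cite{OAI}. We know that preprint only through the account in \cite{BD} and have not checked it. We therefore state precisely the form that we need and carry it as an assumption. It is used only in Proposition \ref{prop:line}.
\end{note}

For the Fermat cubic we have $S(C)=\emptyset$ (see Remark \ref{rem:fermat}), which gives the following.

\begin{corollary}\label{cor:fermat}
Assume Vojta's inequality. The number of $(x,y,z)\in\Z^3$ with $\gcd(x,y,z)=1$, $\max\{|x|,|y|,|z|\}\le B$ and $(x+y)(y+z)(z+x)\ne0$ for which $x^3+y^3+z^3$ is a non-zero square is $B^{3/2+o(1)}$. The same holds with ``squareful'' in place of ``square''.
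\end{corollary}

The next two results are unconditional.

\begin{theorem}\label{thm:affine}
Let $R(B)$ be the number of $x\in\Z^3$ with $|x|\le B$ such that $C(x)$ is a non-zero square and $x$ lies on no rational tangent line of $E$. Then
\[
\limsup_{B\to\infty}\frac{\log R(B)}{\log B}\ge\frac32.
\]
\end{theorem}

\begin{theorem}\label{thm:tri}
Let $n\ge1$ and $1\le e\le 2n+1$. Let $F(s,t;a_0,\dots,a_n)$ be an integral form of bidegree $(3,e)$ defining a smooth divisor $D\subset\PP^1\times\PP^n$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $F(s,t;a)$ has negative discriminant for some real $a$, and
\item the set of $a\in\PP^n_{\overline\Q}$ for which $F(s,t;a)$ is a constant multiple of a cube has codimension at least two.
\end{enumerate}
Then there is a finite set of primes $S$ such that, for every non-empty open $U\subset\PP^1\times\PP^n$, the number of Campana $\Z_S$-points of $(\PP^1\times\PP^n,\frac12D)$ in $U$ of log anticanonical height at most $B$ is $\gg B\log B$ as $B\to\infty$.
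\end{theorem}

The range $e\le2n+1$ is the whole log Fano range, and $B\log B$ is the conjectured order.

\begin{remark}
Theorem \ref{thm:main} determines the exponent in \cite[Conj.~1.1]{PSTV} but falls short of an asymptotic formula. We explain in Section \ref{sec:comp} what is missing.
\end{remark}

\subsection*{Conventions}
\subsubsection*{Geometry}
We write $|\cdot|$ for the Euclidean norm. A point of $\PP^n(\Q)$ is represented by a primitive integer vector $x$, and $H(x)=|x|$. A rational line $\ell\subset\PP^2$ is given by an equation $c\cdot x=0$ with $c$ primitive, and $H(\ell)=|c|$. The integer vectors orthogonal to a primitive $c\in\Z^3$ form a lattice of covolume $|c|$. A lattice of rank two and covolume $V$ has a primitive vector of length $O(V^{1/2})$, and it has $O(1+T^2/V)$ primitive vectors of length at most $T$.

\subsubsection*{Number theory}
We denote by $\omega(n)$ and $\rad(n)$ the number and the product of the primes dividing $n$. We use two standard bounds freely. For fixed $k$ we have $k^{\omega(n)}\ll_\eps|n|^\eps$. If $0<|n|\le B^{O(1)}$, then $O_\eps(B^\eps)$ integers of size $B^{O(1)}$ are composed of primes dividing $n$. Implied constants may depend on $C$, $S$, $Z$ and $\eps$.

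\section{Background}

\subsection{Campana points and thin sets}
Let $D$ be a smooth divisor in a product of projective spaces, defined by an integral form $F$. A rational point $x\notin D$ is a \emph{Campana $\Z_S$-point} for $\frac12D$ if $v_p(F(x))\ne1$ for all $p\notin S$. It is a \emph{Darmon $\Z_S$-point} if $v_p(F(x))$ is even for all $p\notin S$.

A subset of $\PP^2(\Q)$ is \emph{thin} if it is contained in a finite union of sets of the following two types: the rational points of a proper closed subset, and the image of the rational points of a geometrically integral surface under a dominant morphism of degree at least two.

\begin{lemma}[{\cite[Thm.~3.6.2]{SerT}}]\label{lem:serre}
Let $Z$ be of one of these two types. There are $\kappa<1$ and infinitely many primes $p$ such that the image of $Z$ in $\PP^2(\F_p)$ has at most $\kappa p^2$ elements.
\end{lemma}

\subsection{Binary cubic forms and lines}\label{sec:lines}
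Let $f=as^3+bs^2t+cst^2+dt^3$ be an integral form of discriminant $\Delta(f)\ne0$, and let $R_f$ be the associated cubic ring, which has the same discriminant \cite[\S2]{BST}. If $f$ is irreducible and $f(\theta,1)=0$, then $R_f$ is the order of $\Q(\theta)$ with basis
\[
1,\qquad \omega_1=a\theta,\qquad\omega_2=a\theta^2+b\theta.
\]
Whether $R_f$ is maximal at $p$ depends only on $f$ modulo $p^2$ \cite[\S3]{BST}.

\begin{mydef}\label{def:tame}
A prime $p$ is \emph{cubic} for $f$ if $f$ modulo $p$ is a constant multiple, possibly zero, of the cube of a linear form. We call $f$ \emph{admissible at $p$} if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $p\nmid\Delta(f)$;
\item $p\ge3$ and $R_f$ is maximal at $p$;
\item $p\ge5$ and $p$ is not cubic for $f$.
\end{enumerate}
\end{mydef}

For a rational line $\ell$ with equation $c\cdot x=0$, let $f_\ell$ be the restriction of $C$ to the lattice $\{x\in\Z^3:c\cdot x=0\}$, written in a reduced basis. Its discriminant $\Delta(\ell)$ is the value at $c$ of an integral sextic form $\Delta$, which defines the dual curve of $E$. This curve is geometrically irreducible and has smooth real points. Hence $\Delta$ takes negative values, and for all large $p$ it has no linear factor modulo $p$. We call $\ell$ \emph{transversal} if $\Delta(\ell)\ne0$.

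The lines on which $C$ is a constant multiple of a cube form a closed subset $\mathcal F$ of the dual plane over $\Z$. Its generic fibre is finite, being the set of inflectional tangents. A prime $p$ is cubic for $f_\ell$ exactly when $\ell$ reduces into $\mathcal F$ modulo $p$.

\begin{mydef}\label{def:S}
We let $S(C)$ be the set of primes $p$ such that $f_\ell$ is admissible at $p$ for no transversal rational line $\ell$.
\end{mydef}

This set is finite, since $\Delta$ does not vanish on all of $\F_p^3$ when $p$ is large.

\begin{remark}\label{rem:fermat}
For $C=x_0^3+x_1^3+x_2^3$, the line $x_2=0$ gives $s^3+t^3$, of discriminant $-27$. The line $x_1=x_2$ gives $s^3+2t^3$, whose ring $\Z[\sqrt[3]{2}]$ is maximal. Thus $S(C)=\emptyset$. The rational inflectional tangents are the lines $x_i+x_j=0$, and each of the others has one rational point. As $C(-x)=-C(x)$, Corollary \ref{cor:fermat} follows from Theorem \ref{thm:main}.
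\end{remark}

\subsection{Vojta's inequality}\label{sec:vojta}
Let $Y$ be a smooth projective variety over $\Q$ with a divisor $D$, and fix integral models. For $P\in Y(\overline\Q)\setminus D$ with residue field $K$, put
\[
N^{(1)}(D,P)=\frac1{[K:\Q]}\sum_{\mathfrak p}\log\Nm\mathfrak p,\qquad d(P)=\frac{\log|\operatorname{disc}K|}{[K:\Q]},
\]
where the sum is over the primes of $K$ at which $P$ meets $D$. Logarithmic heights $h$ are absolute. The following is \cite[Conj.~2.3]{Voj}.

\begin{vojta}
Let $D$ have strict normal crossings, let $A$ be a big divisor on $Y$, and let $r\ge1$ and $\delta>0$. There is a proper closed subset $W\subset Y$ such that
\[
h_{K_Y+D}(P)\le N^{(1)}(D,P)+d(P)+\delta h_A(P)+O(1)
\]
for all $P\in Y(\overline\Q)\setminus(W\cup D)$ of degree at most $r$.
\end{vojta}

We need it only for $r=6$ and for certain blow-ups of $(\PP^1)^k$.

\section{Square values of binary cubic forms}\label{sec:hecke}

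In this section, $f$ is an irreducible integral binary cubic form of discriminant $\Delta<0$. We write $A=\Q(\theta)$, where $f(\theta,1)=0$, and let $\mathcal O$, $\fD$ and $\sigma_1,\sigma_2,\sigma_3$ be its ring of integers, different and complex embeddings. It is classical that the primitive solutions of $z^2=f(s,t)$, if there are any, are given by finitely many quartic parametrisations \cite[Ch.~25]{Mor}, \cite{Beu}. We construct a parametrisation without being given a solution, and we determine its size exactly.

\subsection{Elements of trace zero}
Writing $f'$ for the derivative of $f(s,1)$, define
\[
\iota(s,t)=\frac{s-\theta t}{f'(\theta)}.
\]
By Euler's formulae, $\Tr(\theta^j/f'(\theta))$ equals $0$, $0$, $1/a$, $-b/a^2$ for $j=0,1,2,3$. Hence $\iota$ is an isomorphism from $\Q^2$ to the space of elements of $A$ of trace zero, and
\begin{equation}\label{eq:iota}
\iota^{-1}(\gamma)=\bigl(\Tr(\omega_2\gamma),\,-\Tr(\omega_1\gamma)\bigr).
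\end{equation}
Since $\Nm(f'(\theta))=-\Delta/a$ and $\Nm(s-\theta t)=f(s,t)/a$, we also have
\begin{equation}\label{eq:norm}
f(s,t)=-\Delta\Nm(\iota(s,t)).
\end{equation}

For binary linear forms $L$ and $L'$, let $[L,L']$ be the determinant of their coefficients. If $f=L_1L_2L_3$ over $\mathbb C$, the conjugates of $\iota$ are the forms $L_i/([L_i,L_j][L_i,L_k])$ with $\{i,j,k\}=\{1,2,3\}$. Thus
\begin{equation}\label{eq:fnorm}
\|X\|_f:=\sum_{i=1}^3|\sigma_i\iota(X)|=\sum_{i=1}^3\frac{|L_i(X)|}{|[L_i,L_j][L_i,L_k]|}.
\end{equation}
The right-hand side defines a norm on $\R^2$ for any real cubic form of non-zero discriminant, and it depends continuously on the form.

\subsection{The parametrisation}

\begin{proposition}\label{prop:param}
There are a pair $X(u)$ of integral binary quartic forms in $u=(u_1,u_2)$ and a positive definite real quadratic form $q(u)$ of determinant $1$ with the following properties.
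\begin{enumerate}[label=(\roman*)]
\item For $u\in\Z^2\setminus\{0\}$, the integer $|f(X(u))|$ is a non-zero square. The map $\PP^1(\Q)\to\PP^1(\Q)$ induced by $X$ is injective.
\item We have $\|X(u)\|_f=2q(u)^2$.
\item Let $\mathcal B_p\subset\PP^1(\F_p)$ be the set of common zeros of $X$ modulo $p$. If $p\nmid2\Delta$, then $\mathcal B_p=\emptyset$. If $f$ is admissible at $p$, then $\#\mathcal B_p\le4$ and $\mathcal B_p\ne\PP^1(\F_p)$.
\item If $p$ is odd and $f$ is irreducible modulo $p$, then $X:\PP^1(\F_p)\to\PP^1(\F_p)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
By Hecke's theorem \cite[Thm.~176]{Hec}, the class of $\fD$ is a square in the class group of $A$. So there are $\beta\in A^*$ and a fractional ideal $\fa$ with
\[
\beta\fa^2=\fD^{-1}.
\]
We may take the real conjugate of $\beta$ to be positive. The dual of $\fa$ for the pairing $\Tr(\beta\xi\xi')$ is $\beta^{-1}\fa^{-1}\fD^{-1}=\fa$, so $\fa$ is a unimodular lattice.

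Multiplication by a square root of $\beta$ in $A\otimes\R=\R\times\mathbb C$ gives real coordinates $Y_1,Y_2,Y_3$ in which
\begin{equation}\label{eq:real}
\Tr(\beta\xi^2)=Y_1^2+Y_2^2-Y_3^2,\qquad\sum_i|\sigma_i(\beta\xi^2)|=Y_1^2+Y_2^2+Y_3^2.
\end{equation}
Thus $\fa$ is indefinite, and it is odd because its rank is odd. By the classification of such lattices \cite[Ch.~V, \S2.2]{SerC}, it has an orthogonal basis $e_1,e_2,e_3$ of norms $1,1,-1$. Put
\[
\xi(u)=(u_1^2-u_2^2)e_1+2u_1u_2e_2+(u_1^2+u_2^2)e_3,\qquad\gamma(u)=\beta\xi(u)^2.
\]
Then $\gamma(u)$ has trace zero and its coefficients lie in $\fD^{-1}$. By \eqref{eq:iota}, the forms $X(u)=\iota^{-1}(\gamma(u))$ are integral.

For (i), let $\mathfrak z=\xi(u)\fa^{-1}$. This is a non-zero integral ideal, and $\gamma(u)\fD=\mathfrak z^2$. Since $|\Delta|=[\mathcal O:R_f]^2\Nm\fD$, equation \eqref{eq:norm} gives
\[
|f(X(u))|=\bigl([\mathcal O:R_f]\Nm\mathfrak z\bigr)^2.
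\]
If $X(u)$ and $X(u')$ are proportional, then $\xi(u)/\xi(u')$ has rational square. It is then rational, because $A$ is cubic, so $u$ and $u'$ are proportional.

For (ii), \eqref{eq:real} gives $\|X(u)\|_f=2Y_3(\xi(u))^2$. The linear form $Y_3$ is the pairing with a vector $v=\sum v_ie_i$ of norm $-1$. Hence
\[
Y_3(\xi(u))=(v_1-v_3)u_1^2+2v_2u_1u_2-(v_1+v_3)u_2^2.
\]
This form has determinant $v_3^2-v_1^2-v_2^2=1$, and we take $q$ to be its absolute value.

For (iii), note that when $p$ is odd, $\xi$ is an isomorphism from $\PP^1_{\F_p}$ to the smooth conic $\Tr(\beta\xi^2)=0$ in $\PP(\fa/p\fa)$. Suppose first that $R_f$ is maximal at $p$, and let $\mathfrak r$ be the product of the primes of $A$ above $p$. If $X(u)\equiv0\pmod p$, then $\gamma(u)\in p\fD^{-1}$ by \eqref{eq:iota}. So $p\mid\mathfrak z^2$, and $\xi(u)$ lies in the proper subspace $\mathfrak r\fa/p\fa$. For odd $p$ this leaves at most two points of the conic. If $p\nmid\Delta$, the subspace is zero. Then $\mathcal B_p$ is empty for odd $p$, and it omits $(1:0)$ for $p=2$. This deals with cases (a) and (b) of Definition \ref{def:tame}.

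In case (c), it suffices to show that $X$ is not identically zero modulo $p$, as $p+1>4$. The formula for the conjugates of $\iota$ shows that $\iota$ is covariant under $\mathrm{SL}_2(\Z)$, so we may assume that $p\nmid a$. If $X$ is identically zero modulo $p$, then the quadratic form $\Tr(\omega_1\beta\xi^2)$ vanishes on the conic. It is therefore congruent to $m\Tr(\beta\xi^2)$ for some $m\in\Z$. Polarising and using unimodularity gives $(\omega_1-m)\fa\subset p\fa$, so $\omega_1\in m+p\mathcal O$. The characteristic polynomial $a^{-1}f(s,a)$ of $\omega_1$ is then congruent to $(s-m)^3$. This makes $p$ cubic for $f$, a contradiction.

For (iv), both $\fa/p\fa$ and $\fD^{-1}/p\fD^{-1}$ are lines over $\mathcal O/p\mathcal O=\F_{p^3}$. By \eqref{eq:iota}, $\iota$ identifies $\F_p^2$ with the elements of trace zero in the latter. A non-square of $\F_p$ remains a non-square in $\F_{p^3}$, so each such element is an $\F_p^*$-multiple of $\beta\xi^2$ for some $\xi\in\fa/p\fa$. This $\xi$ is isotropic, and hence is proportional to some $\xi(u)$.
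\end{proof}

\begin{note}
The minimum of $q$ is at most $2/\sqrt3$. By \eqref{eq:norm} and the inequality of arithmetic and geometric means, every irreducible binary cubic form of discriminant $\Delta<0$ therefore takes a non-zero square value of size at most $(8/9)^3|\Delta|$.
\end{note}

\section{The upper bound}\label{sec:upper}

In this section we bound the number of points at which $C$ is nearly squareful. For $x\in\PP^2(\Q)\setminus E$, let $r(x)$ be the product of the primes with $v_p(C(x))=1$, and let $y(x)$ be the product of those with $v_p(C(x))$ odd. Then
\begin{equation}\label{eq:rad}
r(x)\le y(x),\qquad \rad(C(x))^2\le r(x)|C(x)|.
\end{equation}

\subsection{Strategy}
Every point of height at most $B$ lies on a line of height $O(B^{1/2})$. On each line we show that the points in question repel one another $p$-adically. Following an idea which \cite{BD} attributes to \cite{Jus}, we apply Vojta's inequality to many points at once, so that the bad primes of the line are paid for only once. We detect closeness by blowing up the diagonal, in the spirit of \cite{Sil}.

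\subsection{Transversal lines}
For a transversal line $\ell$, let $\Delta^\sharp(\ell)$ be the largest positive divisor of $\Delta(\ell)$ which has no prime factor that is cubic for $f_\ell$.

\begin{proposition}\label{prop:line}
Assume Vojta's inequality. Let $B\ge2$ and $1\le V\le B^4$, and let $\ell$ be a transversal line with $H(\ell)\le B$. The number of $x\in\ell(\Q)\setminus E$ with $H(x)\le B$ and $r(x)\le V$ is $O_\eps(B^\eps R)$, where
\[
R=1+(BV)^{1/2}\Delta^\sharp(\ell)^{-1/6}.
\]
\end{proposition}

\begin{proof}
Write $f$, $\Delta$ and $\Delta^\sharp$ for the quantities attached to $\ell$. By Gauss's lemma we may factor $f=L_1L_2L_3$ with algebraic integer coefficients. Put $\lambda_1=[L_2,L_3]L_1$, and define $\lambda_2,\lambda_3$ cyclically. Then
\[
\lambda_1+\lambda_2+\lambda_3=0,\qquad(\lambda_1\lambda_2\lambda_3)^2=\Delta f^2.
\]
The function $\tau=-\lambda_1/\lambda_3$ is defined over the splitting field $K$ of $f$. It maps $\ell\setminus E$ isomorphically to $U=\PP^1\setminus\{0,1,\infty\}$. For the points being counted, we have $h(\tau(x))\ll\log B$.

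We first bound $h(\tau(x))$ from below. Let $w$ be an absolute value on $\overline\Q$ extending one of the usual ones on $\Q$, and put $\mu_w=\max_i|\lambda_i(x)|_w$. We always have
\[
\mu_w\ge|\Delta|_w^{1/6}|C(x)|_w^{1/3}.
\]
If $w\mid p$ and $p$ is not cubic, then at least two of the brackets are units, say $[L_2,L_3]$ and $[L_3,L_1]$. In this case
\[
\mu_w\ge|L_1(x)L_2(x)|_w^{1/2}\ge|C(x)|_w^{1/2}.
\]
If $w\mid p$ and $p\nmid\Delta$, then $\mu_w=1$.

Write $|C(x)|=m_0(x)m_1(x)$, where $m_1(x)$ is the largest divisor coprime to $\Delta$. We use the first bound at infinity and at the cubic primes, and the second at the other primes dividing $\Delta$. This gives
\[
e^{h(\tau(x))}\gg(\Delta^\sharp)^{1/6}|C(x)|^{1/3}m_0(x)^{-1/2}\gg(\Delta^\sharp)^{1/6}B^{-1/2}m_1(x)^{1/2}.
\]
Since $\rad(m_1(x))^2\le Vm_1(x)$, we obtain
\begin{equation}\label{eq:defect}
\log\rad(m_1(x))\le h(\tau(x))+\log R+O(1).
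\end{equation}

Now fix an integer $k\ge3$. Choose a birational morphism $\pi:Y\to(\PP^1)^k$, with $Y$ smooth and projective over $\Q$, which over $U^k$ is the blow-up of the small diagonal and for which $D=Y\setminus\pi^{-1}(U^k)$ is a strict normal crossings divisor. Let $G$ be the closure of the exceptional divisor over $U^k$, and let $A=\pi^*\mathcal O(1,\dots,1)$. Logarithmic forms pull back to logarithmic forms, and the diagonal has codimension $k-1$. Therefore
\begin{equation}\label{eq:can}
K_Y+D\sim A+(k-2)G+D',
\end{equation}
with $D'$ effective and supported on $D$. Let $p_0$ be such that this description spreads out over the primes $p>p_0$.

For each $x$, choose a prime $p>p_0$ with $p\nmid\Delta C(x)$ and $p\ll_k\log B$. Let $p^\nu$ be the least power of $p$ which is at least $RB^\eps$. Sort the points according to $p$ and to their class in $\ell(\Z/p^\nu\Z)$. There are $O_k(RB^\eps\log^2B)$ classes, so it suffices to show that each contains $O_\eps(1)$ points when $B$ is large.

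Let $x_1,\dots,x_k$ lie in one class, not all equal. Put $\tau_i=\tau(x_i)$, and let $P\in Y(K)$ lie above $(\tau_1,\dots,\tau_k)$. At each prime above $p$, the $\tau_i$ are integral points of $U$ and are congruent modulo $p^\nu$. Hence $h_G(P)\ge\nu\log p-O_k(1)$, and \eqref{eq:can} gives
\[
h_{K_Y+D}(P)\ge\sum_ih(\tau_i)+(k-2)\log(RB^\eps)-O_k(1).
\]
Apart from primes up to $p_0$, the point $P$ meets $D$ only above primes dividing $\Delta\prod_im_1(x_i)$. So \eqref{eq:defect} gives
\[
N^{(1)}(D,P)\le\log|\Delta|+\sum_ih(\tau_i)+k\log R+O_k(1).
\]
The field $K$ has degree at most six and is unramified outside $\Delta$, so $d(P)\le\log|\Delta|+O(1)$.

Apply Vojta's inequality with $\delta=1/k$, and let $W$ be its exceptional set. Each of $\log|\Delta|$, $\log R$ and $h_A(P)/k$ is at most a constant multiple of $\log B$, up to $O_k(1)$. If $P\notin W$, we deduce that
\[
(k-2)\eps\log B\le c\log B+O_k(1),
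\]
where $c$ depends only on $C$. We choose $k>2+(c+1)/\eps$, so that this is false for large $B$.

Thus, if $\Theta$ is the set of values of $\tau$ on one class, then $\Theta^k\subset\pi(W\cup G)$. The latter set lies in the zero locus of a non-zero polynomial depending only on $k$. So $\#\Theta$ is at most the degree of that polynomial.
\end{proof}

\begin{lemma}\label{lem:avg}
Summing over transversal lines, we have
\[
\sum_{H(\ell)\le T}\Delta^\sharp(\ell)^{-1/6}\ll T^{2+\eps}.
\]
\end{lemma}

\begin{proof}
After a change of coordinates in $\mathrm{GL}_3(\Z)$, we may assume that $\Delta(1,0,0)\ne0$. As $\mathcal F$ has finite generic fibre, there is a non-zero integral binary form $\Phi(c_1,c_2)$ vanishing on $\mathcal F$. The lines with $\Phi(c_1,c_2)=0$ contribute $O(T^2)$. By dyadic summation, it suffices to show that, for $J\ge1$, there are $O(T^{2+\eps}J)$ other lines with $\Delta^\sharp\le J^6$.

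Fix $(c_1,c_2)$. The integer $m=|\Delta|/\Delta^\sharp$ is $O(T^6)$ and is composed of primes dividing $\Phi(c_1,c_2)$, so it has $O(T^\eps)$ possible values. Fix one, and regard $\Delta$ as a sextic in $c_0$, with constant leading coefficient $\alpha$.

For each $p\mid m$, the integer $c_0$ is within $p$-adic distance $|m/\alpha|_p^{1/6}$ of one of the six roots in $\overline\Q_p$. Hence $c_0$ lies in one of at most $6^{\omega(m)}$ classes to a modulus $\gg m^{1/6}$. Since $|\Delta|\le mJ^6$, it is also within $O(m^{1/6}J)$ of one of the six complex roots. This leaves $O(T^\eps J)$ values of $c_0$.
\end{proof}

\subsection{Tangent lines}
Let $\mathcal T$ be the set of rational points which lie on a rational tangent line of $E$. It is thin, being the image of the rational points of the surface $\{(P,x):x\in T_PE\}$ under a map of degree six.

\begin{lemma}\label{lem:tangent}\leavevmode
\begin{enumerate}[label=(\roman*)]
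\item The number of $x\notin E$ with $H(x)\le B$ and $\rad(C(x))\le J$ which lie on a rational non-inflectional tangent is $O(B^\eps J)$.
\item The number of $x\in\mathcal T\setminus E$ with $y(x)H(x)\le B$ is $O(B^{3/2+\eps})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the point of contact is rational and lies on the polar conic of $x$, so it has height $B^{O(1)}$. By the Mordell--Weil theorem and the theory of the canonical height, there are $(\log 2B)^{O(1)}$ possible tangents. On each of them, $C$ is an integer multiple of $L^2L'$, for independent integral linear forms $L$ and $L'$. The integers $L(x)$ and $L'(x)$ determine $x$ and divide $C(x)$. There are $O(B^\eps)$ possibilities for them once $\rad(C(x))$ is given.

For (ii), \eqref{eq:rad} gives $\rad(C(x))\ll B^{3/2}$, so (i) deals with the non-inflectional tangents. On an inflectional tangent there are integral coordinates $(s,t)$ in which $C$ is a fixed multiple of $s^3$. Write $|s|=jv^2$ with $j$ squarefree. Then $j\asymp y(x)$ and $s,t\ll B/j$. The number of points is therefore
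\[
\ll\sum_j\frac Bj\Bigl(\frac B{j^2}\Bigr)^{1/2}\ll B^{3/2}.\qedhere
\]
\end{proof}

\subsection{Summation}

\begin{proposition}\label{prop:upper}
Assume Vojta's inequality. For $B,V\ge1$, the number of $x\notin E$ with $H(x)\le B$ and $r(x)\le V$ which lie on no rational inflectional tangent is $O(B^{3/2+\eps}V^{1/2})$. Moreover,
\begin{equation}\label{eq:U}
\#\{x\in\PP^2(\Q)\setminus E:y(x)H(x)\le B\}\ll_\eps B^{3/2+\eps}\quad\text{for all }\eps>0.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $B$ is large and that $V\le B^4$. Each $x$ lies on a rational line of height $O(B^{1/2})$. If this line is a tangent, we apply Lemma \ref{lem:tangent}(i) and \eqref{eq:rad}. By Proposition \ref{prop:line} and Lemma \ref{lem:avg}, the transversal lines contribute
\[
\ll B^\eps\bigl(B^{3/2}+(BV)^{1/2}B\bigr).
\]
This proves the first claim.

For \eqref{eq:U}, the points of $\mathcal T$ are covered by Lemma \ref{lem:tangent}(ii). By the first claim, the other points with $V\le y(x)<2V$ number $O((B/V)^{3/2+\eps}V^{1/2})$. We sum this over powers of two $V\le B$.
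\end{proof}

Taking $V=\prod_{p\in S}p$ gives the upper bound in Theorem \ref{thm:main}.

\section{The lower bound}\label{sec:lower}

In this section we prove the following implication, which does not use Vojta's inequality, and deduce Theorems \ref{thm:main} and \ref{thm:affine}.

\begin{theorem}\label{thm:lower}
Suppose that \eqref{eq:U} holds. Let $S\supset S(C)$ be finite and let $Z$ be thin. Then the number of Darmon $\Z_S$-points of $(\PP^2,\frac12E)$ outside $Z$ of height at most $B$ is $\gg B^{3/2-\eps}$ as $B\to\infty$.
\end{theorem}

\subsection{Choice of lines}
Call a line over $\F_p$ \emph{inert} if the restriction of $C$ to it is irreducible.

\begin{lemma}\label{lem:inert}
There are a non-empty finite set $\Sigma$ of odd primes and, for each $p\in\Sigma$, an inert line $\ell_p$ and a point $x_p\in\ell_p(\F_p)$, such that no point of $Z$ reduces to $x_p$ for all $p\in\Sigma$.
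\end{lemma}

\begin{proof}
The cover $\{(P,\ell):P\in E\cap\ell\}$ of the dual plane is geometrically irreducible and is simply branched at a general tangent. Its geometric monodromy group is therefore $S_3$. By the Chebotarev density theorem over finite fields, the number of inert lines is $M=\frac13p^2+O(p^{3/2})$ for large $p$.

Let $\nu(x)$ be the number of inert lines through $x\in\PP^2(\F_p)$. Then $\sum\nu(x)=M(p+1)$ and $\sum\nu(x)^2=M(M+p)$. By Cauchy--Schwarz, at least $M(p+1)^2/(M+p)=p^2+O(p)$ points lie on an inert line.

Cover $Z$ by finitely many sets $Z_i$, at least one, of the two basic types. By Lemma \ref{lem:serre}, we may choose distinct large primes $p_i$ and points $x_{p_i}$ which lie on inert lines and are outside the reduction of $Z_i$.
\end{proof}

Fix a compact set $\Omega$ of real lines, with non-empty interior and boundary of measure zero, on which $\Delta<0$. Fix $p_1\ge5$ larger than all primes in $S\cup\Sigma$. Let $\mathcal L(T)$ be the set of rational lines $\ell\in\Omega$ with $H(\ell)\le T$ such that $\ell$ reduces to $\ell_p$ for all $p\in\Sigma$ and $f_\ell$ is admissible at all $p\notin S$.

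At each prime, these conditions are congruences modulo $p^2$. They can be satisfied, by Definition \ref{def:S} and because an inert line is transversal modulo $p$. For $p>p_1$, they hold whenever $\ell$ avoids $\mathcal F$ modulo $p$, and the generic fibre of $\mathcal F$ has codimension two. Ekedahl's sieve (\cite{Eke}, \cite[Lemmas~20 and~21]{PS}) therefore gives
\begin{equation}\label{eq:lines}
\#\mathcal L(T)\gg T^3
\end{equation}
for large $T$.

For $\ell\in\mathcal L(T)$, the form $f_\ell$ has negative discriminant, and it is irreducible because $\Sigma\ne\emptyset$. Let $X$ and $q$ be as in Proposition \ref{prop:param}, and regard $X(u)$ as a vector in $\Z^3$ lying on $\ell$. Up to sign, the brackets in \eqref{eq:fnorm} are $H(\ell)$ times those computed in an orthonormal basis. By the compactness of $\Omega$, we have $\|X\|_{f_\ell}\asymp H(\ell)^{-2}|X|$. Hence
\begin{equation}\label{eq:size}
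|X(u)|\ll T^2q(u)^2
\end{equation}
uniformly for $\ell\in\mathcal L(T)$.

\subsection{Lines with a small point}
The form $q$ has determinant $1$, but it could be very skew. We now show that this is rare. Fix $0<\eta<1$.

\begin{mydef}
A line $\ell\in\mathcal L(T)$ is \emph{exceptional} if it contains a rational point $x\notin E$ with $y(x)\mid2\Delta(\ell)$ and $y(x)H(x)\le T^{2-\eta}$.
\end{mydef}

\begin{lemma}\label{lem:exc}
If \eqref{eq:U} holds, then there are $o(T^3)$ exceptional lines.
\end{lemma}

\begin{proof}
Fix $x$. The vectors $c$ of the lines through $x$ lie in a lattice of covolume $H(x)$. For all $p$ outside a finite set depending only on $C$, the sextic $\Delta$ vanishes at no more than six lines through $x$ modulo $p$. So the condition $y(x)\mid2\Delta(c)$ confines $c$ to at most $6^{\omega(y(x))}$ lattices, each of covolume $\gg y(x)H(x)$. By \eqref{eq:U} and partial summation, the number of exceptional lines is
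\[
\ll T^\eps\sum_{y(x)H(x)\le T^{2-\eta}}\frac{T^2}{y(x)H(x)}\ll T^{3-\frac\eta2+3\eps}.\qedhere
\]
\end{proof}

\subsection{Construction of the points}

\begin{lemma}\label{lem:point}
Every non-exceptional line $\ell\in\mathcal L(T)$ contains a Darmon $\Z_S$-point $x\notin Z$ with
\[
T^{2-\eta}\ll H(x)\ll_\eta T^{2+2\eta}.
\]
\end{lemma}

\begin{proof}
Let $u\in\Z^2$ be primitive, and write $X(u)=gx$ with $g\ge1$ and $x$ primitive. Since $g^3|C(x)|$ is a non-zero square, $y(x)$ divides $g$. By Proposition \ref{prop:param}(iii), every prime factor of $g$ divides $2\Delta(\ell)$. As $\ell$ is not exceptional, \eqref{eq:size} gives
\begin{equation}\label{eq:short}
T^{2-\eta}<y(x)H(x)\le|X(u)|\ll T^2q(u)^2.
\end{equation}
Thus the minimum of $q$ is $\gg T^{-\eta/2}$. Since $q$ has determinant $1$, passing to a reduced basis of $\Z^2$ allows us to assume that $q(u)\ll T^{\eta/2}|u|^2$.

Let $Q$ be the product of the primes up to $p_1$. By parts (iii) and (iv) of Proposition \ref{prop:param}, there is a primitive vector $u'$ of size $O(1)$ with the following properties: it reduces outside $\mathcal B_p$ for all $p\le p_1$ not in $S$, and $X(u')$ reduces to $x_p$ for all $p\in\Sigma$. Complete it to a basis $u',u''$ of $\Z^2$ of size $O(1)$, and consider the primitive vectors
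\[
u=u'+jQu'',\qquad1\le j\le J.
\]
For each prime $p>p_1$ dividing $\Delta=\Delta(\ell)$, at most four classes of $j$ modulo $p$ make $u$ reduce into $\mathcal B_p$. By inclusion--exclusion, the number of $j$ avoiding all of these classes is at least
\[
J\prod_{\substack{p\mid\Delta\\ p>p_1}}\Bigl(1-\frac4p\Bigr)-5^{\omega(\Delta)}\ge J\,5^{-\omega(\Delta)}-5^{\omega(\Delta)}.
\]
This is positive for some $J\ll_\eta T^{\eta/4}$.

For the resulting $u$, all prime factors of $g$ lie in $S\setminus\Sigma$. Hence $x$ is a Darmon $\Z_S$-point, and $x\notin Z$ by Lemma \ref{lem:inert}. Finally, $y(x)\ll1$ and $q(u)\ll T^\eta$, so both bounds for $H(x)$ follow from \eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By \eqref{eq:lines} and Lemma \ref{lem:exc}, there are $\gg T^3$ non-exceptional lines. Each carries a point as in Lemma \ref{lem:point}. Such a point lies on $O(1+T^2/H(x))=O(T^\eta)$ lines of height at most $T$. We therefore obtain $\gg T^{3-\eta}$ distinct points of height $O(T^{2+2\eta})$. Since $\eta$ is arbitrary, the theorem follows.
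\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Proposition \ref{prop:upper} with Theorem \ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Suppose that $R(B)\ll B^{3/2-\delta}$ for some $\delta>0$. If $x\notin\mathcal T\cup E$ and $y(x)H(x)\le B$, then one of the vectors $\pm y(x)x$ is counted by $R(B)$. Together with Lemma \ref{lem:tangent}(ii), this proves \eqref{eq:U}. Theorem \ref{thm:lower} with $Z=\mathcal T$ now gives $\gg B^{3/2-\eps}$ points outside $\mathcal T$ with $H(x)\le B$ and $y(x)\ll1$. Hence $R(B)\gg B^{3/2-\eps}$ for every $\eps>0$, a contradiction.
\end{proof}

\section{Divisors of bidegree \texorpdfstring{$(3,e)$}{(3,e)}}

In this section we prove Theorem \ref{thm:tri}. Different fibres are disjoint, so no upper bound is needed. We take the log anticanonical height of $(x,a)$ to be
\[
H(x)^{\frac12}H(a)^{n+1-\frac e2},
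\]
and we write $f_a=F(s,t;a)$ and $\Delta(a)=\Delta(f_a)$.

\begin{proof}[Proof of Theorem \ref{thm:tri}]
By (ii), we may choose a finite set $S\supset\{2,3\}$ such that, for each $p\notin S$, there is some $a$ for which $p$ is not cubic for $f_a$. By (i), there is a closed ball $\Omega\subset\PP^n(\R)$ on which $\Delta<0$. By (ii) and Ekedahl's sieve, a positive proportion of $a\in\PP^n(\Q)$ lie in $\Omega$ and have $f_a$ admissible at all $p\notin S$.

The divisor $D$ is smooth and ample, hence geometrically irreducible. So $f_a$ is irreducible for almost all $a$, by Hilbert's irreducibility theorem. Almost all fibres meet $U$, and such a fibre has $O(1)$ points outside $U$. Finally, $\sum_{p\mid\Delta(a)}1/p$ has bounded mean over $H(a)\le T$. Indeed, a prime $p\le T$ divides a proportion $O(1/p)$ of the values, and a non-zero value has $O(1)$ prime factors exceeding $T$. There is therefore a set $\mathcal A\subset\PP^n(\Q)$ of positive lower density on which all of these properties hold and
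\begin{equation}\label{eq:euler}
\prod_{\substack{p\mid\Delta(a)\\p\ge5}}\Bigl(1-\frac4p\Bigr)\gg1.
\end{equation}

Let $a\in\mathcal A$ have height $T$, and apply Proposition \ref{prop:param} to $f_a$. By \eqref{eq:fnorm} and compactness, $|X(u)|\asymp T^eq(u)^2$. In particular, the minimum of $q$ is $\gg T^{-e/2}$. The point $(X(u),a)$ has height at most $B$ whenever $q(u)\le V$, where $V=cB/T^{n+1}$ and $c>0$ is a small constant. It is a Darmon $\Z_S$-point if $u$ is primitive and avoids $\mathcal B_p$ for all $p\mid\Delta(a)$ outside $S$.

The ellipse $q(u)\le V$ has area $\pi V$ and, in a reduced basis, diameter $O(T^{e/4}V^{1/2})$. We count primitive vectors in each class modulo $\rad(\Delta(a))$ by M\"obius inversion. Using \eqref{eq:euler}, we find at least
\[
c'V-O\bigl((2T)^{O(1)}V^{1/2}\log V\bigr)
\]
suitable $u$, where $c'>0$. This is $\gg V$ when $T\le B^\eta$, provided that $\eta>0$ is small and $B$ is large. Up to sign, distinct $u$ give distinct points. The total is therefore
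\[
\gg\sum_{\substack{a\in\mathcal A\\H(a)\le B^\eta}}\frac B{H(a)^{n+1}}\gg B\log B.\qedhere
\]
\end{proof}

\section{Comparison to the Manin-type conjecture}\label{sec:comp}

\subsection{The exponents}
For a smooth klt Fano orbifold $(X,D_\epsilon)$ whose Campana points are not thin, \cite[Conj.~1.1]{PSTV} predicts that, outside a thin set, the number of Campana points of log anticanonical height at most $B$ is asymptotic to $cB(\log B)^{\rho(X)-1}$. In Theorem \ref{thm:tri} we have $\rho=2$, so the lower bound has the predicted order.

For $(\PP^2,\frac12E)$, we have $\rho=1$, and the log anticanonical class is $\frac32$ times the class of a line. The prediction for the usual height is thus $cB^{3/2}$. Granting Vojta's inequality, Theorem \ref{thm:main} confirms both the exponent and the hypothesis that the Campana points are not thin.

\subsection{The thin set}
On a rational inflectional tangent, $C$ is a constant times a cube. Once $S$ contains the primes dividing this constant, the line has $\gg B^2$ Campana points, so it must be removed. An ordinary rational tangent has $\gg B^{3/2}$ Campana points for suitable $S$. The thin set $\mathcal T$ may therefore affect the leading constant, but Theorem \ref{thm:main} shows that only the inflectional tangents affect the exponent.

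\subsection{Towards an asymptotic formula}
A typical point of height $B$ lies on boundedly many lines of height $B^{1/2}$, and on such a line each parametrisation of Section \ref{sec:hecke} contributes about one point. For a given line, the square roots of the class of the different form a torsor under the $2$-torsion of the class group of $\Q(\ell\cap E)$. We have used only one of them. An asymptotic formula by this route would need the mean size of this $2$-torsion as $\ell$ varies, together with the distribution of the forms $q$ on the modular curve. We do not know how to determine either.

\end{document}
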